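# Counting orders by squaring a basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kaplan, Marcinek and Takloo-Bighash on the number of orders of bounded discriminant in a fixed number field. It rests on one local estimate, valid in every degree and at every prime, which comes from Gaussian elimination and a change of variables. The same estimate lowers the exponent in their upper bound for degree $n\ge 6$ from $\frac n4-\frac7{12}$ to $\frac{n-1}{10}+\frac1{2n}$.

## 1. Introduction

Let $K$ be a number field, or a finite product of number fields, of degree $n\ge2$ over $\mathbb Q$. Let $\mathcal O$ be its ring of integers and $d_K$ its discriminant. An *order* is a subring of finite index in $\mathcal O$ containing $1$. Let $a(m)$ be the number of orders of index $m$. Such an order has discriminant $m^2d_K$, so the number of orders with absolute discriminant at most $B$ is
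$$N_K(B)=\sum_{m\le\sqrt{B/|d_K|}}a(m).\tag{1}$$

Let $E$ be the field generated by the images of the $n$ homomorphisms $K\to\mathbb C$. The group $G=\operatorname{Gal}(E/\mathbb Q)$ permutes these homomorphisms. Let $r$ be the number of orbits of $G$ on two-element sets of homomorphisms. Equivalently, $r$ is the dimension of the $G$-fixed subspace of the corresponding permutation representation, denoted $r_2$ in [KMT]. Implied constants may depend on $K$.

**Theorem 1** (Kaplan–Marcinek–Takloo-Bighash [KMT, Theorem 2]).

1. *If $n\le5$, there is $C_K>0$ such that $N_K(B)\sim C_KB^{1/2}(\log B)^{r-1}$ as $B\to\infty$.*
2. *If $n\ge6$, then for every $\varepsilon>0$, as $B\to\infty$,*
$$B^{1/2}(\log B)^{r-1}\ll N_K(B)\ll_\varepsilon B^{\frac n4-\frac7{12}+\varepsilon}.$$

The case $K=\mathbb Q^n$ is the count of subrings of $\mathbb Z^n$ in [KMT, Theorem 6].

### Previous work

The cubic case is due to Datskovsky and Wright [DW]. The quartic case is due to Nakagawa [N], under a condition at the prime $2$. Liu [L] treated $\mathbb Z^n$ for $n\le4$ combinatorially.

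For $n\ge5$, the only proof I know is that of [KMT]. It estimates the volumes cut out by ten simultaneous congruences for $\mathbb Z_p^5$, and twenty for $\mathbb Z_p^6$. The former requires separate arguments for $p=2$ and for small exponents. The estimates are then transferred to non-split primes by resolution of singularities and multivariable cone integrals. The remaining bad primes are handled by the theory of du Sautoy and Grunewald [dSG].

Sulca [S] later proved, also with cone integrals, that the growth exponent of $N_K(B)$ depends only on $n$. Building on Brakenhoff [Br], Isham [Is] improved the lower bound for $n\ge7$. Her results show that the exponent is at least
$$\frac12\max_{0\le d\le n-1}\frac{d(n-1-d)+1}{n-1+d}=(0.0857\ldots+o(1))\,n.\tag{2}$$
The upper bound of Theorem 1 is still the one recorded in the 2026 paper of Blas Pereda and Sulca [BS].

### What is new

Put $\mathcal O_p=\mathcal O\otimes\mathbb Z_p$. An order $R\subseteq\mathcal O_p$ has *cotype* $e=(e_1,\dots,e_n)$ if
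$$\mathcal O_p/R\cong\bigoplus_{i=1}^n\mathbb Z/p^{e_i}\mathbb Z,\qquad 0=e_1\le e_2\le\dots\le e_n.$$
Here $e_1=0$ because $1\in R$. Define
$$f(e)=\sum_{i<j}\min(e_i,\ e_j-e_i).$$

**Theorem 2.** *There is a constant $C$, depending only on $K$, such that for every prime $p$ and every $e$, the ring $\mathcal O_p$ has at most $Cp^{f(e)}$ orders of cotype $e$.*

This estimate replaces the volume computations, the transfer between primes and the treatment of bad primes in [KMT]. Its proof, in §2, makes no distinction between degrees or between primes. Theorem 1 follows in §§3–4. In §5, which is not needed for Theorem 1, we deduce a stronger upper bound, to be compared with (2).

**Theorem 3.** *If $n\ge6$, then $N_K(B)\ll_\varepsilon B^{\frac{n-1}{10}+\frac1{2n}+\varepsilon}$.*

Counting lattices by the measure of their sets of bases goes back to Grunewald, Segal and Smith [GSS]. Sorting them by cotype follows Voll [V]; see also [BS]. The conditions imposed by squares of basis vectors are used in [KMT], in triangular coordinates on $\mathbb Z_p^n$. Our use of a map with small fibres and nonzero Jacobian is in the spirit of the bounds for number fields in [C] and [LT].

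### Tools

Besides the Nullstellensatz and basic algebraic number theory, we use two textbook facts. Throughout, $\operatorname{vol}$ is additive Haar measure, with $\operatorname{vol}(\mathbb Z_p^m)=1$.

**Change of variables** [Ig, §§2.2, 7.4]. Let $Y\subseteq\mathbb Z_p^m$ be compact and open. Let $c:Y\to\mathbb Z_p^m$ be analytic, with nowhere vanishing Jacobian determinant $J$ and at most $q$ points in each fibre. Then
$$\int_Y|J|_p\le q\operatorname{vol}(c(Y)).\tag{3}$$
This is the usual formula, summed over a partition of $Y$ into balls on which $c$ is injective.

**Delange's Tauberian theorem** [D]. Let $D(s)=\sum b(m)m^{-s}$ have nonnegative coefficients and converge for $\Re s>1$. Suppose that, for an integer $r\ge1$, the function $(s-1)^rD(s)$ extends holomorphically to an open set containing $\Re s\ge1$, with value $\kappa>0$ at $s=1$. Then
$$\sum_{m\le X}b(m)\sim\frac{\kappa}{(r-1)!}X(\log X)^{r-1}.$$

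## 2. Proof of Theorem 2

Fix a $\mathbb Z$-basis of $\mathcal O$. For a commutative ring $S$, identify an $S$-basis $x=(x_1,\dots,x_n)$ of $\mathcal O\otimes S$ with the matrix in $\mathrm{GL}_n(S)$ whose $i$th row lists the coordinates of $x_i$. Define an $n\times n$ matrix $c(x)$ by expressing the squares of the basis vectors in that same basis:
$$x_i^2=\sum_{j=1}^nc_{ij}(x)\,x_j\qquad(1\le i\le n).\tag{4}$$
By Cramer's rule, the $n^2$ functions $c_{ij}$ lie in the ring
$$\Omega=\mathbb Z[x_{11},x_{12},\dots,x_{nn},1/\det x].$$
So does their Jacobian determinant $J$ with respect to the $n^2$ entries of $x$.

Closure under multiplication will force certain entries of $c(x)$ to be divisible by powers of $p$. To apply (3), we must control the fibres of $c$ and the size of $J$.

**Lemma 4.** *Each fibre of $c:\mathrm{GL}_n(\mathbb Z_p)\to \mathrm M_n(\mathbb Z_p)$ has at most $2^{n^2}$ points.*

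*Proof.* Fix $(c_{ij})$. The system $T_i^2=\sum_jc_{ij}T_j$, for $1\le i\le n$, has at most $2^n$ solutions over $\overline{\mathbb Q}_p$, because its coordinate ring is spanned by the squarefree monomials. If $x$ is in the fibre, each of the $n$ homomorphisms of $\mathbb Z_p$-algebras $\mathcal O_p\to\overline{\mathbb Q}_p$ sends $x$ to a solution. These $n$ solutions determine $x$. ∎

Let $U$ be the group of lower triangular matrices with ones on the diagonal. Replacing $x$ by $ux$, with $u\in U$, adds to each basis vector a combination of the earlier ones.

**Lemma 5.** *For every $x\in\mathrm{GL}_n(\mathbb C)$ there is $u\in U(\mathbb C)$ with $J(ux)\ne0$.*

*Proof.* The $n$ algebra homomorphisms $\tau:\mathcal O\otimes\mathbb C\to\mathbb C$ identify $\mathcal O\otimes\mathbb C$ with $\mathbb C^n$. We perform Gaussian elimination in these coordinates, always choosing the *smallest* nonzero pivot.

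Precisely, for $i=1,\dots,n$ in turn, choose $\tau_i$ so that $\lambda_i=\tau_i(x_i)$ has the least absolute value among the nonzero coordinates of $x_i$. Then subtract multiples of $x_i$ from $x_{i+1},\dots,x_n$ so that $\tau_i$ vanishes on them. These operations belong to $U(\mathbb C)$. Call the resulting basis $x$ again.

By the choice of pivot, no coordinate of $x_i$ equals $\lambda_i/2$. Hence $2x_i-\lambda_i$ is invertible in $\mathcal O\otimes\mathbb C$.

The $\tau_i$ are distinct, and by counting dimensions, $x_i,\dots,x_n$ span the ideal $\ker\tau_1\cap\dots\cap\ker\tau_{i-1}$. This ideal contains $x_i^2$, so $c_{ij}(x)=0$ for $j<i$. Applying $\tau_i$ to (4) gives $c_{ii}(x)=\lambda_i$.

Now let $(z_1,\dots,z_n)\in(\mathcal O\otimes\mathbb C)^n$ be in the kernel of the derivative of $c$ at $x$. Differentiating (4) in this direction gives $2x_iz_i=\sum_jc_{ij}(x)z_j$, that is,
$$(2x_i-\lambda_i)z_i=\sum_{j>i}c_{ij}(x)\,z_j.$$
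Thus $z_n=0$, then $z_{n-1}=0$, and so on. The derivative is injective, so $J(x)\neq0$. ∎

**Corollary 6.** *There are $u_1,\dots,u_t\in U(\mathbb Z)$ and an integer $M\ge1$ such that*
$$\max_{1\le l\le t}|J(u_lx)|_p\ge1/M\qquad\text{for every prime $p$ and every }x\in\mathrm{GL}_n(\mathbb Z_p).$$

*Proof.* For fixed $x\in\mathrm{GL}_n(\mathbb C)$, Lemma 5 says that $J(ux)$ is a nonzero polynomial in the entries of $u$ below the diagonal. It is therefore nonzero at some $u\in U(\mathbb Z)$. So the functions $x\mapsto J(ux)$, for $u\in U(\mathbb Z)$, have no common zero on $\mathrm{GL}_n(\mathbb C)$. By the Nullstellensatz they generate the unit ideal of $\Omega\otimes\mathbb Q$. Clearing denominators gives an identity
$$\sum_{l=1}^th_l(x)J(u_lx)=M$$
with $h_l\in\Omega$ and $M$ a positive integer. For $x\in\mathrm{GL}_n(\mathbb Z_p)$ we have $h_l(x)\in\mathbb Z_p$, so some $|J(u_lx)|_p$ is at least $|M|_p\ge1/M$. ∎

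*Proof of Theorem 2.* Fix $p$ and $e$, and let $\nu$ be the number of orders of cotype $e$. By the elementary divisor theorem, each has the form
$$L(x)=\bigoplus_{i=1}^n\mathbb Z_p\,p^{e_i}x_i,\qquad x\in\mathrm{GL}_n(\mathbb Z_p).$$
Let $Y$ be the set of $x\in\mathrm{GL}_n(\mathbb Z_p)$ for which $L(x)$ is an order. We bound its volume from both sides. Note that multiplication by an element of $\mathrm{GL}_n(\mathbb Z_p)$, on either side, preserves volume.

*Lower bound.* For $g\in\mathrm{GL}_n(\mathbb Z_p)$, the lattices $L(gx)$ and $L(x)$ have the same index. They are therefore equal exactly when $L(gx)\subseteq L(x)$, that is, when $g$ lies in
$$\Gamma=\{g\in\mathrm{GL}_n(\mathbb Z_p):\ p^{e_j-e_i}\mid g_{ij}\text{ for all }i<j\}.$$
Thus $Y$ is a disjoint union of $\nu$ cosets $\Gamma x$. In particular, $Y$ is compact, open and stable under $U(\mathbb Z)\subseteq\Gamma$.

To produce elements of $\Gamma$, choose any off-diagonal entries satisfying the divisibilities. Then choose $g_{11},\dots,g_{nn}$ in turn so that each leading principal minor is a unit. This excludes one residue class modulo $p$ for each $g_{ii}$. Since $1-1/p\ge1/2$, we get
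$$\operatorname{vol}(Y)\ge\nu\,2^{-n}\,p^{-\sum_{i<j}(e_j-e_i)}.\tag{5}$$

*Upper bound.* If $x\in Y$, then $(p^{e_i}x_i)^2\in L(x)$, so $p^{2e_i}c_{ij}(x)\in p^{e_j}\mathbb Z_p$ by (4). Hence
$$\operatorname{vol}(c(Y))\le p^{-\sum_{i<j}\max(e_j-2e_i,\,0)}.$$
Let $Y'=\{x\in Y:|J(x)|_p\ge1/M\}$, a compact open set. By Corollary 6, the $t$ sets $u_l^{-1}Y'$ cover $Y$. Applying (3) to $Y'$ and using Lemma 4, we obtain
$$\operatorname{vol}(Y)\le t\operatorname{vol}(Y')\le tM\int_{Y'}|J|_p\le tM\,2^{n^2}\,p^{-\sum_{i<j}\max(e_j-2e_i,\,0)}.\tag{6}$$

Finally, $(e_j-e_i)-\max(e_j-2e_i,0)=\min(e_i,e_j-e_i)$. So (5) and (6) give $\nu\le tM\,2^{n^2+n}p^{f(e)}$. ∎

## 3. Orders of prime-power index

Put $\theta=\frac{15}{16}$ if $n\le5$, and $\theta=\frac n2-\frac76$ if $n\ge6$.

**Lemma 7.** *If $e$ is a cotype with $k=\sum e_i\ge2$, then $f(e)+1\le\theta k$.*

*Proof.* Zero entries of $e$, including $e_1$, contribute nothing to $f(e)$.

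Suppose $n\ge6$. We have
$$\min(e_i,e_j-e_i)\le\tfrac23e_i+\tfrac13(e_j-e_i)=\tfrac13(e_i+e_j).$$
Summing over $2\le i<j\le n$ gives $f(e)\le\frac{n-2}3k$. Therefore $f(e)+1\le\left(\frac{n-2}3+\frac12\right)k\le\theta k$.

Suppose $n\le5$. By prefixing zeros to $e$ we may assume $n=5$. We must show that $k-f(e)-1\ge k/16$. Bounding the terms $(i,j)=(2,3),(3,4),(2,4),(2,5),(3,5),(4,5)$ in that order gives
$$f(e)\le(e_3-e_2)+(e_4-e_3)+e_2+e_2+e_3+\frac{e_5}2=k-\frac{e_5}2.$$
If $e_5\ge3$, then since $f(e)$ is an integer,
$$k-f(e)-1\ge\lceil e_5/2\rceil-1\ge e_5/4\ge k/16.$$
If $e_5\le2$, let $e$ contain $\alpha$ ones and $\beta$ twos, so that $\alpha+\beta\le4$. Then $k=\alpha+2\beta\le8$ and $f(e)=\alpha\beta$. Hence
$$k-f(e)-1=1+(2-\alpha)(\beta-1)\ge1\ge k/16,$$
because $\beta=0$ forces $\alpha\ge2$, and $\beta\ge2$ forces $\alpha\le2$. ∎

A subgroup of finite index in $\mathcal O$ is determined by its completions, which can be prescribed independently at finitely many primes. It is an order exactly when all its completions are. Thus $a(m)$ is multiplicative, and $a(p^k)$ counts the orders of index $p^k$ in $\mathcal O_p$.

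There are at most $(k+1)^n$ cotypes with sum $k$. So Theorem 2 and Lemma 7 give
$$a(p)\le C,\qquad a(p^k)\le C(k+1)^np^{\theta k-1}\quad(k\ge2).$$
For $\sigma=\theta+\delta$ with $\delta>0$, it follows that
$$\sum_p\sum_{k\ge2}\frac{a(p^k)}{p^{k\sigma}}\le C\sum_pp^{-1-\delta}\sum_{k\ge2}(k+1)^n2^{-\delta(k-1)}<\infty.\tag{7}$$

It remains to compute $a(p)$. The next formula is in [KMT], where its interpretation in terms of pairs is credited to Srinivasan. We give a direct proof.

**Lemma 8.** *Let $p$ be unramified in $E$, and let $\phi\in G$ be the Frobenius element of a prime $\mathfrak P$ above $p$. Then $a(p)$ is the number of two-element sets of homomorphisms $K\to\mathbb C$ fixed by $\phi$.*

*Proof.* Orders of index $p$ correspond to unital subalgebras of codimension one in $\mathcal O/p\mathcal O$. By Galois descent, these correspond to the Frobenius-stable unital subalgebras of codimension one in $\mathcal O\otimes\overline{\mathbb F}_p$.

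Since $p\nmid d_K$, reducing the $n$ homomorphisms modulo $\mathfrak P$ identifies this algebra with $\overline{\mathbb F}_p^{\,n}$, and Frobenius permutes the factors as $\phi$ does. A unital subalgebra of $\overline{\mathbb F}_p^{\,n}$ consists of the vectors that are constant on the blocks of a partition of $\{1,\dots,n\}$. Those of codimension one are therefore the hyperplanes $T_i=T_j$. Such a hyperplane is Frobenius-stable exactly when $\phi$ fixes $\{i,j\}$. ∎

## 4. Proof of Theorem 1

**The upper bound.** Let $n\ge6$ and $\sigma>\theta$. Since $\theta>1$, the bound $a(p)\le C$ and (7) show that the Euler product of $\sum a(m)m^{-\sigma}$ converges. Hence
$$\sum_{m\le X}a(m)\le X^\sigma\sum_{m\ge1}a(m)m^{-\sigma}\ll_\sigma X^\sigma.$$
By (1), $N_K(B)\ll_\varepsilon B^{\theta/2+\varepsilon}$, and $\theta/2=\frac n4-\frac7{12}$.

**The asymptotic formula and the lower bound.** If $n\le5$, put $b(m)=a(m)$. If $n\ge6$, put $b(m)=a(m)$ for squarefree $m$ and $b(m)=0$ otherwise. In both cases $b$ is multiplicative and $0\le b\le a$. By (1), it suffices to prove that
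$$\sum_{m\le X}b(m)\sim C'X(\log X)^{r-1}\quad\text{for some }C'>0.\tag{8}$$

Write $D(s)=\sum b(m)m^{-s}=\prod_pD_p(s)$ and $\sigma=\Re s$. Choose one two-element set from each of the $r$ orbits of $G$, and let $F_1,\dots,F_r\subseteq E$ be the fixed fields of their stabilizers. Form the product of Dedekind zeta functions
$$Z(s)=\zeta_{F_1}(s)\cdots\zeta_{F_r}(s)=\prod_pZ_p(s).$$
It is holomorphic on $\mathbb C$ except for a pole of order $r$ at $s=1$, whose leading coefficient is positive.

Let $p$ be unramified in $E$. The primes of $F_j$ above $p$ correspond to the cycles of $\phi$ on the $j$th orbit, with residue degrees equal to the cycle lengths. Thus $Z_p(s)^{-1}$ is a product of at most $\binom n2$ factors $1-p^{-ds}$. By Lemma 8, exactly $b(p)$ of them have $d=1$. The terms in $p^{-s}$ therefore cancel in $D_p(s)/Z_p(s)$, and for $\sigma>\frac{15}{16}$,
$$\frac{D_p(s)}{Z_p(s)}=1+O\Big(p^{-2\sigma}+\sum_{k\ge2}b(p^k)p^{-k\sigma}\Big).$$

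These errors are summable over $p$. For $n\le5$ this follows from (7), and for $n\ge6$ the inner sum is zero. For the same reasons, the finitely many factors $D_p/Z_p$ at ramified primes are holomorphic for $\sigma>\frac{15}{16}$. So
$$H(s)=\prod_p\frac{D_p(s)}{Z_p(s)}$$
converges absolutely and locally uniformly to a holomorphic function on that half-plane. Every factor is positive at $s=1$, so $H(1)>0$.

Thus $D(s)=H(s)Z(s)$ satisfies the hypotheses of Delange's theorem. This proves (8), and with it Theorem 1. ∎

## 5. Proof of Theorem 3

Only Lemma 7 needs to be sharpened.

**Lemma 9.** *If $e$ has $w\ge1$ nonzero entries, with sum $k$, then $f(e)\le wk/5$.*

*Proof.* Divide $[0,1]$ into $w$ equal intervals. Let $g$ be the nondecreasing step function whose values on them are the nonzero entries of $e$. Then
$$\int_0^1g(x)\,dx=\frac kw,\qquad\iint_{0\le x<y\le1}\min\big(g(x),\,g(y)-g(x)\big)\,dx\,dy=\frac{f(e)}{w^2}.$$
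Put
$$h(x)=\min\left(x+\tfrac25,\ \tfrac x2+\tfrac35,\ 1\right),\qquad \ell(y)=\max\left(0,\ y-\tfrac25,\ 2y-\tfrac65\right).$$
For $x,y\in[0,1]$ we have $\ell(x)\le x\le h(x)$, and $y\le h(x)$ if and only if $x\ge\ell(y)$.

Bound the integrand by $g(y)-g(x)$ where $y\le h(x)$, and by $g(x)$ elsewhere. This gives
$$\frac{f(e)}{w^2}\le\int_0^1g(x)\Big[\big(x-\ell(x)\big)-\big(h(x)-x\big)+\big(1-h(x)\big)\Big]dx.$$
On the intervals $[0,\frac25]$, $[\frac25,\frac45]$ and $[\frac45,1]$, the pair $(\ell(x),h(x))$ equals, respectively,
$$\left(0,\ x+\tfrac25\right),\qquad\left(x-\tfrac25,\ \tfrac x2+\tfrac35\right),\qquad\left(2x-\tfrac65,\ 1\right).$$
In each case the bracket equals $\frac15$. Hence $f(e)/w^2\le k/(5w)$. ∎

Now let $n\ge6$ and $k\ge2$. If $f(e)=0$, then $(f(e)+1)/k\le\frac12$. Otherwise some $e_i\ge2$, so $k\ge w+1$. Since $1\le w\le n-1$, and $\frac w5+\frac1{w+1}$ is increasing on the positive integers,
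$$\frac{f(e)+1}k\le\frac w5+\frac1{w+1}\le\frac{n-1}5+\frac1n.$$
Thus Lemma 7, and hence (7), holds with $\theta=\frac{n-1}5+\frac1n>1$. The upper bound argument of §4 gives $N_K(B)\ll_\varepsilon B^{\theta/2+\varepsilon}$, which is Theorem 3. ∎
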